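\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Exact lifespan asymptotics for the semilinear damped wave equation in two-dimensional exterior domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
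We study small solutions of $\pa_t^2u-\Delta u+\pa_tu=|u|^p$ with the Dirichlet condition outside an arbitrary planar obstacle of positive capacity. Sharp lower bounds for the lifespan $T_\ep$ were known for radial solutions outside a disc. We prove them without any symmetry or boundary regularity. We also find the exact leading constant for every $1<p\le2$, which answers a question of Ikeda, Sobajima, Taniguchi and Wakasugi. Let $M$ be the integral of $u_0+u_1$ against the Green function with pole at infinity. For $p=2$, under a mild decay condition on the data, $\log T_\ep\sim\kappa_*e^{4\pi/(M\ep)}$ with an explicit $\kappa_*$ if $M>0$, the quantity $\ep^2\log\log T_\ep$ has a positive limit if $M=0$, and small solutions are global if $M<0$.}
\end{quote}

\tableofcontents

\section{Introduction}
Let $K\subset\R^2$ be a compact set of positive logarithmic capacity such that $\Omega=\R^2\setminus K$ is connected. For instance, $K$ may be the closure of a bounded open set, or a segment. This paper concerns the problem
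\begin{equation}\label{P}
\begin{cases}
\pa_t^2u-\Delta u+\pa_tu=|u|^p&\text{in }\Omega\times(0,T),\\
u=0&\text{on }\pa\Omega\times(0,T),\\
(u,\pa_tu)(0)=(\ep u_0,\ep u_1)&\text{in }\Omega,
\end{cases}
\end{equation}
where $p>1$, all functions are real-valued, and $\ep>0$ is small. We want to know precisely how the lifespan $T_\ep$ behaves as $\ep\to0$.

In $\R^N$, the decay estimates of Matsumura \cite{Ma} show that damped waves behave like solutions of the heat equation. Todorova--Yordanov \cite{TY} and Zhang \cite{Zh} proved that the critical power is the exponent $1+2/N$ of Fujita \cite{Fu}. The order of the lifespan was determined in a series of works from Li--Zhou \cite{LiZ} to Lai--Zhou \cite{LaZ}.

In planar exterior domains the critical power is still $p=2$; see Ikehata \cite{Ik}, Ogawa--Takeda \cite{OT}, and also \cite{So,ITW} for wider classes of data and domains. However, the Dirichlet heat kernel carries additional logarithmic factors (Grigor'yan--Saloff-Coste \cite{GS}), and these change the lifespan. Put
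\[
\ell(t)=1+\log(1+t),\qquad h(t)=\frac1{(1+t)\ell(t)},\qquad H_p(t)=\int_0^th(s)^{p-1}\,ds .
\]
Outside the unit disc, Ikeda--Sobajima \cite{IS} obtained upper bounds for the lifespan, including $T_\ep\le\exp(\exp(C/\ep))$ for $p=2$. The work closest to ours is that of Ikeda--Sobajima--Taniguchi--Wakasugi \cite{ISTW}. They proved the matching lower bound $\ep^{p-1}H_p(T_\ep)\ge c$ for $1<p\le2$, and global existence with logarithmically improved decay for $p>2$. Their theorem requires that $K$ be the unit disc, that $u_0=0$, and that $u_1$ be radial, because its proof rests on a positivity property of the radial linear flow. In \cite[Remark 1.2]{ISTW} they leave open whether $\ep^{p-1}H_p(T_\ep)$ converges. We remove the three restrictions and compute the limit.

\begin{definition}
Let $\Delta_\Omega$ be the Dirichlet Laplacian with form domain $H_0^1(\Omega)$. Let $S(t)g$ be the solution of the linear equation with data $(0,g)$. For $(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega)$ set $u_L(t)=S(t)(u_0+u_1)+S'(t)u_0$. A solution of \eqref{P} is a function $u\in C([0,T);H_0^1(\Omega))\cap C^1([0,T);L^2(\Omega))$ with
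\begin{equation}\label{duhamel}
u(t)=\ep u_L(t)+\int_0^tS(t-s)|u(s)|^p\,ds .
\end{equation}
The lifespan $T_\ep\in(0,\infty]$ is the supremum of the $T$ for which a solution exists.
\end{definition}

Local existence, uniqueness and finite speed of propagation are standard, since $H^1_0(\Omega)\subset L^{2p}(\Omega)$. Functions on $\Omega$ are always extended by zero.

\begin{definition}
Let $\lr x=(1+|x|^2)^{1/2}$, $w=1+\log\lr x$ and $d\mu=w\,dx$. We write $\|\cdot\|_q$ and $\|\cdot\|_{q,\mu}$ for the norms of $L^q(dx)$ and $L^q_{d\mu}$, and $\tn g=\|g\|_{1,\mu}+\|g\|_2$. The data $(u_0,u_1)\in H_0^1(\Omega)\times L^2(\Omega)$ are \emph{admissible} if
\[
d_0=|u_0|+|\nabla u_0|+|u_1|\in L^1_{d\mu}.
\]
Their tail is $\omega(R)=\tn{d_0\one_{\{|x|>R\}}}$.
\end{definition}

When $u_0=0$, admissibility is the integrability assumption of \cite{ISTW}. The first result extends \cite[Theorem 1.2]{ISTW} to all obstacles and all admissible data.

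\begin{theorem}\label{thm1}
Let $p>1$. There are $c_0,C>0$, depending only on $\Omega$ and $p$, such that the following hold for all admissible data.
\begin{itemize}
\item[\bf(i)] If $T<\infty$ and $(\ep\tn{d_0})^{p-1}H_p(T)\le c_0$, then $T_\ep>T$ and
\begin{equation}\label{decay}
\|u(t)\|_{1,\mu}+h(t)^{-1}\|\nabla u(t)\|_2\le C\ep\tn{d_0},\qquad 0\le t\le T .
\end{equation}
\item[\bf(ii)] If $p>2$ and $(\ep\tn{d_0})^{p-1}H_p(\infty)\le c_0$, then $T_\ep=\infty$. Moreover, \eqref{decay} and $\|\pa_tu(t)\|_2\le C\ep\tn{d_0}(1+t)^{-1/2}h(t)$ hold for all $t\ge0$.
\end{itemize}
\end{theorem}

Two more objects enter the exact asymptotics. The first is the Green function $\phi$ of $\Omega$ with pole at infinity, normalized by $\phi(x)=\log|x|+O(1)$ as $|x|\to\infty$. Put
\[
M[f]=\int_\Omega f\phi\,dx,\qquad M=M[u_0+u_1].
\]
The second, for $1<p<2$, is the blowup time $T_*\in(0,\infty)$ of the solution of $\pa_sV-\Delta V=V^p$ in $\R^2$ whose initial value is the unit Dirac mass (see the Appendix). It depends only on $p$.

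\begin{theorem}\label{thm2}
Let $1<p\le2$ and let the data be admissible. Then
\[
\lim_{\ep\to0}\ep^{p-1}H_p(T_\ep)=
\begin{cases}
\dfrac{T_*^{2-p}}{(2-p)(2M)^{p-1}}&\text{if }M>0,\ 1<p<2,\\[10pt]
4\pi/M&\text{if }M>0,\ p=2,\\[2pt]
+\infty&\text{if }M\le0.
\end{cases}
\]
\end{theorem}

Computing $H_p$ gives an explicit form. Here $a\sim b$ means $a/b\to1$ as $\ep\to0$.

\begin{corollary}
If $M>0$, then
\[
T_\ep\sim T_*\Big(\frac{p-1}{2(2-p)M}\cdot\frac1\ep\log\frac1\ep\Big)^{\frac{p-1}{2-p}}\quad(1<p<2),
\qquad
\log\log T_\ep\sim\frac{4\pi}{M\ep}\quad(p=2).
\]
\end{corollary}

At the critical power we can go one logarithm further and treat every sign of $M$.

\begin{theorem}\label{thm3}
Let $p=2$, and let the data be nonzero and admissible with
\begin{equation}\label{tail}
\omega(R)=O\big((\log\log R)^{-2}\big)\qquad(R\to\infty).
\end{equation}
Then the limit
\[
\gamma=\lim_{t\to\infty}\Big(\int_0^t\!\!\int_\Omega u_L^2\,\phi\,dx\,ds-\frac{M^2}{4\pi}\log\log t\Big)
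\]
exists in $\R$, and the following hold.
\begin{itemize}
\item[\bf(i)] If $M>0$, then $\displaystyle\log T_\ep\sim\exp\Big(\frac{4\pi}{M\ep}-\frac{4\pi\gamma}{M^2}\Big)$.
\item[\bf(ii)] If $M=0$, then $\gamma>0$ and $\displaystyle\log\log T_\ep\sim\frac{4\pi}{\gamma\ep^2}$.
\item[\bf(iii)] If $M<0$, then $T_\ep=\infty$ for all sufficiently small $\ep$.
\end{itemize}
\end{theorem}

\begin{remark}
The capacity assumption cannot be dropped. If $K$ has zero capacity, then $H^1_0(\Omega)=H^1(\R^2)$, so \eqref{P} is the Cauchy problem and the critical lifespan is only a single exponential.
\end{remark}

\begin{remark}
In the whole space, longer lifespans for data of zero mass were found by Fujiwara--Georgiev \cite{FG} (one-dimensional damped waves) and Torebek \cite{To} (heat equation). For $1<p<2$ and $M\le0$, we do not determine the order of $T_\ep$ beyond Theorem \ref{thm2}. We do not claim that \eqref{tail} is optimal.
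\end{remark}

The proofs run as follows. From \cite{ISTW} we take the norm in \eqref{decay} and a logarithmic Gagliardo--Nirenberg inequality. In place of positivity, we split space at the light cone. On $\{|x|\le R_0+2t\}$, the difference between $S(t)$ and the heat semigroup is $O(t^{-3/2})$ in $L^2$, which absorbs the loss $t\log t$ in the Cauchy--Schwarz inequality. On the remaining region the wave has not met the obstacle, so the free kernel applies.

For $p=2$ we show that the harmonic mass $m$ of the solution satisfies $dm/d\tau\approx m^2/4\pi$ in the time $\tau\approx\log\log t$, until $m$ is large. Reductions to an equation for the mass are familiar in problems with critical absorption (see Gmira--V\'eron \cite{GV}). The remaining time is bounded by the test function method of \cite{Zh,IS}. For $p<2$ we show that the rescaled solution converges to a solution of the semilinear heat equation in $\R^2$ with Dirac data. For the heat equation in the whole space, this rescaling was used by Dickstein \cite{Di}.

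Section \ref{s2} gathers the tools, and Section \ref{s3} contains the linear estimates. The three theorems are proved in Section \ref{s4}. The Appendix treats the limit problem.

\section{Preliminaries}\label{s2}
Until the end of Section \ref{s42}, constants depend only on $\Omega$ and the exponents, unless otherwise indicated.

\subsection{Abstract Matsumura estimates}
We have $S(t)=\Phi(t,-\Delta_\Omega)$, where $\Phi(t,\xi)=e^{-t/2}\sinh(t\sqrt{1/4-\xi})/\sqrt{1/4-\xi}$. The next lemma is a scalar form of the diffusion phenomenon of Radu--Todorova--Yordanov \cite{RTY}.

\begin{lemma}\label{symbol}
For $t,\xi\ge0$, $j\in\{0,1,2\}$ and $k\in\{0,1\}$,
\begin{align*}
\xi^{k/2}|\pa_t^j\Phi|&\le C(1+t)^{-j-k/2}e^{-t\xi/2}+Ce^{-t/8}(1+\xi)^{(j+k-1)/2},\\
|\Phi-e^{-t\xi}|&\le C(1+t)^{-1}e^{-t\xi/2}+Ce^{-t/8}.
\end{align*}
\end{lemma}
\begin{proof}
For $\xi\ge1/8$ the formula gives $|\pa_t^j\Phi|\le Ce^{-t/8}(1+\xi)^{(j-1)/2}$, and $e^{-t\xi}\le e^{-t/8}$. For $\xi\le1/8$ we have $\Phi=(e^{\lambda_+t}-e^{\lambda_-t})/\sqrt{1-4\xi}$, where $-1\le\lambda_-\le-1/2$ and $-\xi-C\xi^2\le\lambda_+\le-\xi$. Hence
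\[
|\pa_t^j\Phi|\le C\xi^je^{-t\xi}+Ce^{-t/2},\qquad
|\Phi-e^{-t\xi}|\le C(\xi+t\xi^2)e^{-t\xi}+Ce^{-t/2}.
\]
Now use $\xi^ae^{-t\xi/2}\le C_a(1+t)^{-a}$ for $a\ge0$ and $\xi\le1/8$.
\end{proof}

\subsection{The Green function and the Dirichlet heat semigroup}
We use the following classical facts; see \cite[Chapters 3 and 4]{Ra} and \cite[Chapters 8 and 9]{AH}. The function $\phi$ is, up to an additive constant, the logarithmic potential of the equilibrium measure of $K$. It is positive and harmonic in $\Omega$, and $\zeta\phi\in H_0^1(\Omega)$ for every $\zeta\in C_0^\infty(\R^2)$. There is $R_0\ge1$ with $K\subset\{|x|<R_0\}$ and
\begin{equation}\label{phi}
|\phi-\log\lr x|\le C\ \text{ on }\R^2,\qquad \phi\ge1,\quad|\nabla\phi|\le C/|x|\ \text{ for }|x|\ge R_0 .
\end{equation}
In particular, $w$ is comparable to $1+\phi$. Since $K$ has positive capacity,
\begin{equation}\label{poincare}
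\|f\|_{L^2(|x|<2R_0)}\le C\|\nabla f\|_2,\qquad f\in H_0^1(\Omega).
\end{equation}
Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ for $|x|\le R_0$, and $\chi=1$ for $|x|\ge2R_0$.

Let $P(t)=e^{t\Delta_\Omega}$ and $G_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$. Recall that $0\le P(t)f\le G_t*f$ for $f\ge0$. Jensen's inequality gives
\begin{equation}\label{jensen}
(G_t*\log\lr\cdot)(x)\le\tfrac12\log(\lr x^2+4t).
\end{equation}

\begin{lemma}\label{heat}
\begin{itemize}
\item[\bf(i)] For $f\in L^1_{d\mu}$, we have $M[P(t)f]=M[f]$ and $\|P(t)f\|_{1,\mu}\le C\|f\|_{1,\mu}$.
\item[\bf(ii)] For $f\in L^1_{d\mu}$, we have $\|P(t)f-G_t*f\|_{1,\mu}\le C\int|f|\log(e+t\lr x^{-2})\,dx$.
\item[\bf(iii)] For $t\ge1$ and $q\in\{1,2\}$, we have $\|P(t)f\|_2\le Ct^{1/2}h(t)^{1/q}\|f\|_{q,\mu}$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $f\ge0$.

(i) By \eqref{jensen}, $P(t)f\in L^1_{d\mu}$. For large $R$, the function $\phi_R=(1-\chi(\cdot/R))\phi$ lies in $D(\Delta_\Omega)$ and $|\Delta\phi_R|\le CR^{-2}\log R$. Thus $|\frac d{dt}\int\phi_RP(t)f\,dx|\le CR^{-2}(\log R)\|f\|_1$. Letting $R\to\infty$ gives the identity. The bound follows because $\|P(t)f\|_1\le\|f\|_1$.

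(ii) The function $G_t*f-P(t)f$ is nonnegative, and by (i),
\[
\int(G_t*f-P(t)f)(1+\phi)\,dx\le\|f\|_1+\int f\,(G_t*\phi-\phi)\,dx .
\]
Apply \eqref{phi} and \eqref{jensen}.

(iii) For $t\ge1/2$, splitting at $|x|=t^{1/4}$ and using (i) gives
\[
\|P(t)f\|_1\le Ct^{-1/2}\|f\|_1+C\ell(t)^{-1}\|f\|_{1,\mu}\le C\ell(t)^{-1}\|f\|_{1,\mu}.
\]
The case $q=1$ follows from $\|P(t)f\|_2\le Ct^{-1/2}\|P(t/2)f\|_1$. For $q=2$, split $f$ at $|x|=t^{1/4}$. The inner part contributes at most $Ct^{-1/2}t^{1/4}\|f\|_2$, and the outer part at most $C\ell(t)^{-1/2}\|f\|_{2,\mu}$.
\end{proof}

\subsection{Functional inequalities}
\begin{lemma}\label{GN}
Let $1<q<\infty$ and $f,f_1\in H_0^1(\Omega)\cap L^1_{d\mu}$, with $f_1$ bounded. Then
\begin{align}
\|f\|_{q,\mu}^q&\le C\|\nabla f\|_2^{q-1}\|f\|_{1,\mu},\label{gn}\\
\big\||f|^q-|f_1|^q\big\|_{1,\mu}&\le C\big(\|f_1\|_\infty+\|\nabla(f-f_1)\|_2\big)^{q-1}\|f-f_1\|_{1,\mu}.\label{lip}
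\end{align}
\end{lemma}
\begin{proof}
For the exterior of the unit disc, \eqref{gn} is \cite[Lemma 4.3]{ISTW}, which assumes no symmetry. Apply it to $\chi f$, and apply the usual Gagliardo--Nirenberg inequality to $(1-\chi)f$. By \eqref{poincare}, both gradients are bounded in $L^2$ by $C\|\nabla f\|_2$. This proves \eqref{gn}. For \eqref{lip}, put $z=f-f_1$, use $\big||f|^q-|f_1|^q\big|\le C(|f_1|^{q-1}|z|+|z|^q)$, and apply \eqref{gn} to $z$.
\end{proof}

\section{Linear estimates without symmetry}\label{s3}

\subsection{Matsumura estimates with logarithmic gain}
\begin{lemma}\label{mats}
For $t\ge0$, $q\in\{1,2\}$ and admissible data,
\begin{align}
\|\nabla S(t)g\|_2+(1+t)^{1/2}\|S'(t)g\|_2&\le Ch(t)^{1/q}(\|g\|_{q,\mu}+\|g\|_2),\label{m1}\\
\|\nabla u_L(t)\|_2+(1+t)^{1/2}\|\pa_tu_L(t)\|_2&\le Ch(t)\tn{d_0},\label{m2}\\
\|(S(t)-P(t))g\|_2+\|S'(t)g\|_2&\le C(1+t)^{-3/2}\tn g.\label{m3}
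\end{align}
\end{lemma}
\begin{proof}
Apply Lemma \ref{symbol} and the spectral theorem. Estimate $\|P(t/2)g\|_2$ by $\|g\|_2$ for $t\le2$, and by Lemma \ref{heat}(iii) for $t\ge2$. The cases $(j,k)=(1,1),(2,0)$ occur only for $u_0$, and there the high frequencies contribute $Ce^{-t/8}\|u_0\|_{H^1}$.
\end{proof}

\subsection{An $L^1_{d\mu}$-estimate}
\begin{proposition}\label{L1}
For $g\in L^2(\Omega)\cap L^1_{d\mu}$, admissible data and $t\ge0$,
\begin{align}
\|(S(t)-P(t))g\|_{1,\mu}&\le C(1+t)^{-1/4}\tn g+C\|g\one_{\{|x|>t\}}\|_{1,\mu},\label{l1}\\
\|S'(t)u_0\|_{1,\mu}&\le C(1+t)^{-1/4}\tn{d_0}+C\omega(t).\label{l2}
\end{align}
In particular, $\|S(t)g\|_{1,\mu}\le C\tn g$ and $\|u_L(t)\|_{1,\mu}\le C\tn{d_0}$. Both $S(t)g$ and $u_L(t)$ are continuous in $t$ with values in $L^1_{d\mu}$.
\end{proposition}
\begin{proof}
Let $E=\{|x|>R_0+2t\}$. Since $\|w\|_{L^2(\R^2\setminus E)}\le C(1+t)\ell(t)$, the Cauchy--Schwarz inequality and \eqref{m3} give the required bounds on $\R^2\setminus E$.

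Backward light cones issued from $E$ at time $t$ do not meet $K$. Hence on $E$ we have $S(t)g=k_t*g$ and $S'(t)u_0=\pa_t(k_t*u_0)$, where $k_t$ is the free kernel:
\[
(k_t*g)(x)=\frac1{2\pi}\int_{|z|<1}a(t,z)\frac{g(x+tz)}{\sqrt{1-|z|^2}}\,dz,
\qquad a(t,z)=te^{-t/2}\cosh\Big(\frac t2\sqrt{1-|z|^2}\Big).
\]
The kernel $k_t$ is nonnegative, is supported in $\{|x|\le t\}$, and has integral $1-e^{-t}$. Since $|\pa_ta|\le(1+1/t)a$,
\[
|\pa_t(k_t*u_0)|\le k_t*\big((1+1/t)|u_0|+|\nabla u_0|\big),\qquad (1+1/t)(1-e^{-t})\le2 .
\]
If $x\in E$ and $|x-y|\le t$, then $|y|>t$ and $w(x)\le Cw(y)$. So the $L^1_{d\mu}(E)$-norms of $S(t)g$ and $S'(t)u_0$ are at most $C\|g\one_{\{|x|>t\}}\|_{1,\mu}$ and $C\omega(t)$, respectively.

To estimate $P(t)g$ on $E$, split $g$ at $|x|=t$. Lemma \ref{heat}(i) handles the outer part. The inner part contributes at most
\[
C\|g\|_1\int_{|z|>t}G_t\,d\mu\le C\ell(t)e^{-t/8}\|g\|_1 .
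\]
This proves \eqref{l1} and \eqref{l2}.

The free formulas also show that the $L^1_{d\mu}$-norms over $\{|x|>R\}$ tend to zero as $R\to\infty$, uniformly for bounded $t$. Continuity in $L^2$ therefore implies continuity in $L^1_{d\mu}$.
\end{proof}

\subsection{The asymptotic profile}
Define $\Gamma(t)=2\ell(t)^{-1}\chi G_{1+t}\in H_0^1(\Omega)$. From \eqref{phi} and $G_t^2=(8\pi t)^{-1}G_{t/2}$ we get
\begin{gather}
\|\Gamma\|_{1,\mu}\le C,\qquad\|\Gamma\|_\infty+\|\nabla\Gamma\|_2\le Ch,\qquad\big\||x|^2\Gamma^2\big\|_{1,\mu}\le C/\ell,\label{g1}\\
M[\Gamma^2]=\frac h{4\pi}\big(1+O(\ell^{-1})\big),\qquad
\int_{|x|^2<t}\Gamma^2\phi\,dx=\frac h{4\pi}\big(1-e^{-1/2}+O(\ell^{-1})\big).\label{g2}
\end{gather}
For the heat equation in regular domains this profile is known; see Ca\~nizo--G\'arriz--Quir\'os \cite{CGQ} and the references there. We need an estimate that is uniform in the data, and we derive it from Lemma \ref{heat}.

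\begin{proposition}\label{profile}
Let $\sigma=\sigma(t)=t\,\ell(t)^{-4}$. For $0\le s\le\sigma$,
\begin{equation}\label{pr1}
\|S(t-s)g-M[g]\Gamma(t)\|_{1,\mu}\le C\ell(t)^{-1/2}\tn g+C\|g\one_{\{|x|^2>\sigma\}}\|_{1,\mu}.
\end{equation}
Moreover, for admissible data,
\begin{equation}\label{pr2}
\|u_L(t)-M\Gamma(t)\|_{1,\mu}\le C\ell(t)^{-1/2}\tn{d_0}+C\omega(t^{1/4}).
\end{equation}
\end{proposition}
\begin{proof}
By Proposition \ref{L1} we may assume that $t$ is large. Write $\ell=\ell(t)$. Estimate \eqref{pr2} follows from \eqref{pr1} and \eqref{l2}. In \eqref{pr1} we may replace $S$ by $P$, by \eqref{l1}. By Lemma \ref{heat}(i) and linearity, we may further assume that $g\ge0$, that $g$ is supported in $\{|x|^2\le\sigma\}$, and that $\|g\|_{1,\mu}=1$.

Put $f=P(\sigma)g$, so that $0\le f\le C\sigma^{-1}e^{-|x|^2/8\sigma}$. Let $f_1$ be the restriction of $f$ to the annulus $\mathcal A=\{\ell^{-1}\le|x|/\sqrt\sigma\le\ell\}$. The pointwise bound gives $\|f-f_1\|_{1,\mu}\le C/\ell$. On $\mathcal A$ we have $\phi=\ell/2+O(\log\ell)$. Since $M[f]=M[g]$, it follows that
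\[
\|f_1\|_1=2\ell^{-1}M[g]+O(\ell^{-2}\log\ell)=O(\ell^{-1}).
\]
Let $t'=t-s-\sigma$. Since $t\lr x^{-2}\le\ell^6$ on $\mathcal A$, Lemma \ref{heat}(i) and (ii) give
\[
\|P(t')f-G_{t'}*f_1\|_{1,\mu}\le C\ell^{-1}\log\ell .
\]
For $y\in\mathcal A$ we have $|y|\le\sqrt t/\ell$, so the mean value theorem gives
\[
\|G_{t'}(\cdot-y)-G_{1+t}\|_{1,\mu}\le C\ell\Big(\frac{|y|}{\sqrt t}+\frac{1+\sigma}t\Big)\le C .
\]
Hence $G_{t'}*f_1=\|f_1\|_1G_{1+t}+O(\ell^{-1})$ in $L^1_{d\mu}$. Finally, $\|G_{1+t}\|_{1,\mu}\le C\ell$ and $\|(1-\chi)G_{1+t}\|_{1,\mu}\le C/t$. Altogether $\|P(t-s)g-M[g]\Gamma(t)\|_{1,\mu}\le C\ell^{-1}\log\ell$, which is enough.
\end{proof}

\section{Estimates for the semilinear problem}\label{s4}
Let $u$ be the maximal solution with admissible data, and put $F=|u|^p$. Following \cite{ISTW}, we use the quantity
\[
X(t)=\sup_{0\le s\le t}\Big(\|u(s)\|_{1,\mu}+\frac{\|\nabla u(s)\|_2}{h(s)}\Big).
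\]

\begin{lemma}\label{alt}
The function $X$ is finite and continuous on $[0,T_\ep)$. If $T_\ep<\infty$, then $X(t)\to\infty$ as $t\to T_\ep$.
\end{lemma}
\begin{proof}
Let $Z=H_0^1(\Omega)\cap L^1_{d\mu}$. By Section \ref{s3}, $u_L\in C([0,\infty);Z)$, and $S(t):L^2\cap L^1_{d\mu}\to Z$ is strongly continuous and locally bounded in $t$. By \eqref{gn} and H\"older's inequality, the map $f\mapsto|f|^p$ from $Z$ to $L^2\cap L^1_{d\mu}$ is Lipschitz on bounded sets. The contraction principle therefore gives a maximal solution of \eqref{duhamel} in $C([0,T');Z)$, which is unbounded in $Z$ if $T'<\infty$. By uniqueness it equals $u$, and $T'\le T_\ep$.

If $T'<T_\ep$, then $u$ is bounded in $H^1$ on $[0,T']$. Proposition \ref{L1} and \eqref{gn} then give $\|u(t)\|_{1,\mu}\le C'+C'\int_0^t\|u(s)\|_{1,\mu}\,ds$ for $t<T'$ and some constant $C'$. By Gronwall's inequality $u$ is bounded in $Z$, a contradiction. Thus $T'=T_\ep$. Since $X$ controls the $Z$-norm by \eqref{gn}, the lemma follows.
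\end{proof}

\subsection{Lower bound for the lifespan}
By \eqref{gn},
\begin{equation}\label{F}
\|F\|_{2,\mu}\le CX^ph^{p-1/2},\qquad\tn F\le CX^ph^{p-1}.
\end{equation}

\begin{lemma}\label{apriori}
For $t<T_\ep$,
\[
X(t)\le C\ep\tn{d_0}+C\int_0^t\tn{F(s)}\,ds+C\sup_{0\le s\le t}s\,h(s)^{-1/2}\|F(s)\|_{2,\mu}.
\]
\end{lemma}
\begin{proof}
The $L^1_{d\mu}$-norm is estimated by Proposition \ref{L1}. For the gradient use \eqref{m2}, and use \eqref{m1} with $q=1$ for $s\le t/2$ and with $q=2$ for $s\ge t/2$. Since $\int_0^{t/2}h^{1/2}\,ds\le Cth(t)^{1/2}$, this gives
\[
\|\nabla u(t)\|_2\le Ch(t)\Big(\ep\tn{d_0}+\int_0^{t/2}\tn F\,ds\Big)+Cth(t)^{1/2}\sup_{t/2\le s\le t}\|F(s)\|_{2,\mu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $\delta=\ep\tn{d_0}$; we may assume $\delta>0$. By Lemma \ref{apriori}, \eqref{F} and $sh(s)^{p-1}\le H_p(s)$,
\[
X(t)\le C_0\delta+C_0X(t)^pH_p(t).
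\]
Take $c_0=\frac12(2C_0)^{-p}$. For $t\le T$, the bound $X(t)\le2C_0\delta$ then implies $X(t)\le\frac32C_0\delta$. Lemma \ref{alt} and continuity give (i), and also (ii) apart from the bound for $\pa_tu$.

For that bound, differentiate \eqref{duhamel} and split the integral at $t/2$ as before:
\[
\|\pa_tu(t)\|_2\le C\big(\delta+\delta^pH_p(\infty)\big)(1+t)^{-1/2}h(t)+C\delta^p\ell(t)h(t)^{p-1/2}.
\]
Since $p>2$, we have $\ell h^{p-1/2}\le C(1+t)^{-1/2}h$.
\end{proof}

\subsection{A test function estimate}\label{s42}
The next lemma is a variant of the argument of \cite{IS}. Let $p'=p/(p-1)$ and
\[
Q_R=\{|x|^2<R,\ 0<t<R\},\qquad Y(R)=\iint_{Q_R}F\phi\,dx\,dt,\qquad\overline M=M[|u_0+u_1|].
\]

\begin{lemma}\label{test}
Let $4R_0^2\le R<T_\ep$.
\begin{itemize}
\item[\bf(i)] If $1<\theta\le2$ and $\theta R<T_\ep$, then $Y(R)\le C_\theta R^{2-p'}\log R+\ep\overline M$.
\item[\bf(ii)] If $p=2$ and $Y(R)>2\ep\overline M$, then $T_\ep<\infty$ and
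\[
\log\log(T_\ep/2)\le\log\log R+C_1/Y(R),
\]
where $C_1$ depends only on $\Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\eta$ be smooth with $0\le\eta\le1$, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[\theta,\infty)$. Put $\psi=(\eta(|x|^2/R)\eta(t/R))^{2p'}$. Testing the equation with $\phi\psi$ gives
\[
\iint F\phi\psi+\ep\int(u_0+u_1)\phi\psi(\cdot,0)=\iint u\,(\pa_t^2-\pa_t-\Delta)(\phi\psi).
\]
By \eqref{phi} and $\Delta\phi=0$, we have $|(\pa_t^2-\pa_t-\Delta)(\phi\psi)|\le C_\theta R^{-1}\phi\psi^{1/p}\one_{Q_{\theta R}\setminus Q_R}$. With $J=\iint_{Q_{\theta R}\setminus Q_R}F\phi\psi$, H\"older's inequality yields
\begin{equation}\label{tf}
Y(R)+J-\ep\overline M\le C_\theta(R^{2-p'}\log R)^{1/p'}J^{1/p}.
\end{equation}
Young's inequality now gives (i).

For (ii) take $\theta=2$, and let $r=2^jR$ with $j\ge0$ and $2r<T_\ep$. Then \eqref{tf} at scale $r$ gives $Y(r)/2+J\le C(J\log r)^{1/2}$, where $J\le Y(2r)-Y(r)$. Hence $Y(r)\le C\log r$ and $Y(2r)\ge Y(r)+Y(r)^2/(C\log r)$. Consequently
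\[
\frac1{Y(r)}-\frac1{Y(2r)}\ge\frac1{C\log r+Y(r)}\ge\frac c{\log r}.
\]
Summing over all such $j$ and comparing the sum with an integral proves (ii).
\end{proof}

\subsection{Exact lifespan in the critical case}
From now on the data are fixed, constants may depend on them, and $o(1)$ refers to $\ep\to0$. In this subsection $p=2$. We use the time variable $\tau=H_2(t)=\log\ell(t)$ and regard functions of $t$ also as functions of $\tau$. A dot denotes $d/d\tau=h^{-1}d/dt$. Note that $\tau-\log\log t\to0$ as $t\to\infty$. Put $\tau_\ep=H_2(T_\ep)$ and
\[
N(t)=\int_0^tM[u(s)^2]\,ds,\qquad m=\ep M+N,\qquad b=\ep+N .
\]
By Theorem \ref{thm1} and \eqref{F}, there is $c>0$ such that $\tau_\ep>c/\ep$ and
\begin{equation}\label{early}
X+N\le C\ep\qquad\text{for }\tau\le c/\ep .
\end{equation}

Let $\kappa_0=\ell(t)^{-1/2}+\omega(t^{1/4})$. We fix a bounded function $\kappa(\tau)\ge\kappa_0$ such that $\kappa\to0$ as $\tau\to\infty$ and $e^\tau\kappa$ is nondecreasing. We also fix a time $\tau^\sharp$. The choices are as follows.
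\begin{itemize}
\item For Theorem \ref{thm2}: $\kappa(\tau)=\sup_{0\le\tau'\le\tau}e^{\tau'-\tau}\kappa_0(\tau')$ and $\tau^\sharp=L/\ep$, where $L>0$ is fixed.
\item For Theorem \ref{thm3}: $\kappa(\tau)=C(2+\tau)^{-2}$, which is possible by \eqref{tail}, and $\tau^\sharp=\infty$.
\end{itemize}
In both cases
\begin{equation}\label{small}
\sup_{\tau<\tau^\sharp}\ep\tau\kappa(\tau)=o(1).
\end{equation}
For $\Lambda\ge1$, let $\tau_\Lambda=\sup\{\tau<\tau_\ep:N(\tau)\le\Lambda\}$. Below, all constants except $C_1$ may depend on $\Lambda$.

\begin{proposition}\label{ode}
Fix $\Lambda\ge1$. For all small $\ep$,
\begin{equation}\label{eq:ode}
\Big|\dot m-\frac{m^2}{4\pi}\Big|\le C\kappa b^2\qquad\text{on }I=[0,\min\{\tau_\Lambda,\tau^\sharp\}).
\end{equation}
If $\tau_\Lambda<\tau^\sharp$, then $N(\tau_\Lambda)=\Lambda$ and
\begin{equation}\label{end}
\tau_\Lambda<\tau_\ep\le\tau_\Lambda+8C_1/\Lambda+o(1).
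\end{equation}
\end{proposition}
\begin{proof}
\textbf{Step 1: the size of $u$.}
We have $w\le C\phi+C\one_{\{|x|<R_0\}}$. So \eqref{poincare} and \eqref{F} give $\tn F\le C\,dN/dt+CX^2h^{3/2}$. Let $W(t)=\sup_{s\le t}X(s)/\ell(s)$. Since $\ell h^{3/2}$ is integrable and $sh(s)\le1/\ell(s)$, Lemma \ref{apriori} yields
\[
\int_0^t\tn F\,ds\le CN+CXW,\qquad X\le C_2b+C_2XW .
\]
As long as $\tau<\tau_\Lambda$ and $X\le3C_2(1+\Lambda)$, \eqref{early} gives $W\le C\ep+Ce^{-c/\ep}\le1/(2C_2)$. Then $X\le2C_2b\le2C_2(1+\Lambda)$. By continuity,
\begin{equation}\label{size}
X+\int_0^t\tn F\,ds\le Cb\qquad\text{for }\tau<\tau_\Lambda .
\end{equation}
If $\tau_\Lambda<\infty$, Lemma \ref{alt} now shows that $\tau_\Lambda<\tau_\ep$, and hence $N(\tau_\Lambda)=\Lambda$.

\textbf{Step 2: the distance to the profile.}
Put $\rho=\|u-m\Gamma\|_{1,\mu}/(\kappa b)$. By \eqref{size}, \eqref{g1} and \eqref{lip}, we have $\rho\le C/\kappa$ on $I$, and
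\begin{equation}\label{Ferr}
\|F-m^2\Gamma^2\|_{1,\mu}\le C\rho\kappa b^2h .
\end{equation}
We claim that on $I$
\begin{equation}\label{delay}
\rho(\tau)\le C_3+C_3\int_{\max\{\tau-2,0\}}^\tau b\rho\,d\tau' .
\end{equation}
For bounded $t$ this follows from $\rho\le C/\kappa$, so let $t$ be large. Write
\[
u(t)-m(t)\Gamma(t)=\ep\big(u_L(t)-M\Gamma(t)\big)+\int_0^t\big(S(t-s)F(s)-M[F(s)]\Gamma(t)\big)\,ds .
\]
We estimate in $L^1_{d\mu}$. Quantities without an argument are evaluated at $t$. By \eqref{pr2}, the first term is $O(\ep\kappa)$. By Proposition \ref{L1} and \eqref{F}, the integral over $[\sigma,t]$ is bounded by
\[
Cb^2\int_\sigma^th(s)\,ds\le Cb^2\ell^{-1}\log\ell\le Cb\kappa .
\]
By \eqref{pr1} and \eqref{size}, the integral over $[0,\sigma]$ is bounded by
\[
Cb\kappa+C\int_0^\sigma\|F(s)\one_{\{|x|^2>\sigma\}}\|_{1,\mu}\,ds .
\]
We split the last integral at $s=t^{1/4}$.

For $t^{1/4}\le s\le\sigma$ we have $\ell(s)\ge\ell/4$. Thus $\tau(s)\ge\tau-2$ and $\kappa(\tau(s))\le e^2\kappa$. By \eqref{g1}, $\|\Gamma(s)^2\one_{\{|x|^2>\sigma\}}\|_{1,\mu}\le C/(\sigma\ell)$. Together with \eqref{Ferr}, this bounds the contribution of these $s$ by
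\[
Cb^2/\ell+Cb\kappa\int_{\tau-2}^\tau b\rho\,d\tau' .
\]

For $s\le t^{1/4}$, let $\tilde u$ be the solution with data $\ep\chi(\cdot/t^{1/4})(u_0,u_1)$. The norm of these data in Theorem \ref{thm1} is at most $C\ep\omega(t^{1/4})\le C\ep\kappa$. By \eqref{small}, that theorem applies to $\tilde u$ on $[0,t]$. By finite speed of propagation, $u(s)=\tilde u(s)$ for $|x|>2R_0t^{1/4}+s$. Since $t$ is large, this region contains $\{|x|^2>\sigma\}$. So these $s$ contribute at most
\[
\int_0^t\|\tilde u(s)^2\|_{1,\mu}\,ds\le C\ep^2\kappa^2\tau\le C\ep\kappa .
\]
Adding the bounds and dividing by $b\kappa$ proves \eqref{delay}.

\textbf{Step 3: $\rho$ is bounded on $I$.}
By \eqref{Ferr} and \eqref{g2},
\begin{equation}\label{ode0}
\Big|\dot m-\frac{m^2}{4\pi}\Big|\le C(1+\rho)\kappa b^2 .
\end{equation}
Let $\delta=\min\{1/2,1/(8C_3)\}$ and $\ep\le\delta$. As long as $N\le\delta$, we have $b\le2\delta$, and taking suprema in \eqref{delay} gives $\rho\le2C_3$.

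Suppose that $N$ reaches $\delta$ at some $\tau'\in I$. Then $\tau'\ge c/\ep$ by \eqref{early}. On $I\cap[\tau',\tau'+16\pi/\delta]$ we have $b\le1+\Lambda$, so \eqref{delay} and Gronwall's inequality give $\rho\le C$. There also $\kappa=o(1)$ and $m=(1+o(1))b$. Hence \eqref{ode0} gives $\dot m\ge m^2/8\pi$, with $m(\tau')\ge\delta/2$. This inequality cannot hold for a time $16\pi/\delta$, so $I$ ends no later than $\tau'+16\pi/\delta$. Thus $\rho\le C$ on all of $I$, and \eqref{eq:ode} follows.

\textbf{Step 4: the remaining time.}
Let $\tau_\Lambda<\tau^\sharp$. While $\Lambda/2\le N\le\Lambda$, we again have $\tau\ge c/\ep$, $\kappa=o(1)$ and $m=(1+o(1))b$. Since $1-e^{-1/2}>1/4$, \eqref{Ferr} and \eqref{g2} give
\[
\int_{|x|^2<t}F\phi\,dx\ge\frac14\frac{dN}{dt}.
\]
So $Y(R)\ge\Lambda/8$ for the time $R$ defined by $H_2(R)=\tau_\Lambda$. Lemma \ref{test}(ii) now gives \eqref{end}.
\end{proof}

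If $M>0$, then $b\le Cm$. Dividing \eqref{eq:ode} by $m^2$ and integrating gives
\begin{equation}\label{inv}
\frac1{m(\tau_0)}-\frac1{m(\tau)}=\frac{\tau-\tau_0}{4\pi}+O\Big(\int_{\tau_0}^\tau\kappa\,d\tau'\Big),\qquad\tau_0\le\tau\text{ in }I .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2} for $p=2$]
Take $\Lambda=1$, and note that $\int_0^{L/\ep}\kappa\,d\tau=o(1/\ep)$.

Let $M>0$ and $L=8\pi/M$, and use \eqref{inv} with $\tau_0=0$. Its left-hand side is less than $1/(\ep M)$, so $\tau_\Lambda<\tau^\sharp$ for small $\ep$. Letting $\tau\to\tau_\Lambda$ gives $\ep\tau_\Lambda\to4\pi/M$. By \eqref{end}, $\ep\tau_\ep\to4\pi/M$.

Let $M\le0$, and let $L$ be arbitrary. As long as $m\le\ep$ we have $b\le C\ep$, and $m_+=\max\{m,0\}$ satisfies
\[
m_+(\tau)\le\frac\ep{4\pi}\int_0^\tau m_+\,d\tau'+o(\ep)\qquad\text{on }I .
\]
Gronwall's inequality gives $m_+\le e^{L/4\pi}o(\ep)$. By continuity, $m<\ep$ on all of $I$. Thus $N$ does not reach $\Lambda$, and $\tau_\ep\ge\tau_\Lambda\ge L/\ep$.
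\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $N_L(t)=\int_0^tM[u_L(s)^2]\,ds$. By \eqref{lip}, \eqref{m2} and \eqref{g1}--\eqref{pr2}, we have $\dot N_L=M^2/4\pi+O(\kappa)$. Since $\kappa$ is integrable, $\gamma$ exists, and
\[
N_L(\tau_0)=\gamma+\frac{M^2\tau_0}{4\pi}+O(1/\tau_0),\qquad\tau_0\ge1 .
\]
On bounded time intervals, \eqref{duhamel} gives $u=\ep u_L+O(\ep^2)$ in $H_0^1(\Omega)\cap L^1_{d\mu}\subset L^2_{d\mu}$. Hence, for fixed $\tau_0$,
\begin{equation}\label{m0}
m(\tau_0)=\ep M+\ep^2\big(N_L(\tau_0)+o(1)\big).
\end{equation}

(i) By \eqref{inv}, $\tau_\Lambda$ is finite. By \eqref{m0},
\[
\frac1{m(\tau_0)}=\frac1{\ep M}-\frac\gamma{M^2}-\frac{\tau_0}{4\pi}+O(1/\tau_0)+o(1).
\]
Letting $\tau\to\tau_\Lambda$ in \eqref{inv}, we obtain
\[
\frac{\tau_\Lambda}{4\pi}=\frac1{\ep M}-\frac\gamma{M^2}-\frac1\Lambda+O(1/\tau_0)+o(1).
\]
Now use \eqref{end}, and let $\ep\to0$, $\tau_0\to\infty$ and $\Lambda\to\infty$, in this order. We get $\log\log T_\ep-4\pi/(M\ep)\to-4\pi\gamma/M^2$, which is (i).

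(ii) Here $\gamma=N_L(\infty)>0$, because $u_L\not\equiv0$ and $\phi>0$ in $\Omega$. Take $\Lambda=1$ and $\tau_0$ large. For small $\ep$ and $\tau\ge\tau_0$, \eqref{m0} gives $m\ge\gamma\ep^2/2$, so $b^2/m^2\le C\ep^{-2}$. Dividing \eqref{eq:ode} by $m^2$ gives
\[
\frac1{m(\tau_0)}-\frac1{m(\tau)}=\frac{\tau-\tau_0}{4\pi}+O\Big(\frac1{\ep^2\tau_0}\Big).
\]
Hence $\tau_\Lambda<\infty$ and $\ep^2\tau_\Lambda/4\pi=1/\gamma+O(1/\tau_0)+o(1)$. Use \eqref{end}, and let $\ep\to0$ and then $\tau_0\to\infty$.

(iii) Take $\Lambda=1$ and $\overline m(\tau)=-\ep|M|/(2+\tau)$, so that $m(0)<\overline m(0)$. At a first point of $I$ where $m=\overline m$, we would have $b\le C\ep$. Then \eqref{eq:ode} would give
\[
\dot m\le C\ep^2(2+\tau)^{-2}<\ep|M|(2+\tau)^{-2}=\dot{\overline m}
\]
for small $\ep$, which is impossible. Thus $m<0$ and $N\le\ep|M|$ on $I$. So $\tau_\Lambda=\infty$, and $T_\ep=\infty$.
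\end{proof}

\subsection{Exact lifespan in the subcritical case}
Let $1<p<2$ and $\beta=(2-p)/(p-1)$. For small $\ep$, let $\lambda$ be the larger root of $2\ep\lambda^\beta=\log\lambda$. Then $\lambda\to\infty$, and for each $s>0$,
\begin{equation}\label{Hp}
\ep^{p-1}H_p(s\lambda)\to\frac{s^{2-p}}{2^{p-1}(2-p)} .
\end{equation}
Let $V$ be the solution from Lemma \ref{limit} with mass $M$, and let $T_V$ be its lifespan. We have $T_V=T_*M^{-1/\beta}$ if $M>0$, and $T_V=\infty$ otherwise. So Theorem \ref{thm2} will follow once we show that $T_\ep/\lambda\to T_V$.

Put $\ep_1=\ep/\log\lambda=\lambda^{-\beta}/2$ and $v(x,t)=\lambda^{-1/(p-1)}V(x/\sqrt\lambda,t/\lambda)$. Then
\begin{equation}\label{veq}
v(t)=2M\ep_1G_t+\int_0^tG_{t-s}*|v(s)|^p\,ds .
\end{equation}
Fix $0<s_0<T_V$; constants may depend on $s_0$. By Lemma \ref{limit}, for $0<t\le s_0\lambda$,
\begin{equation}\label{v1}
|v|\le C\ep_1G_t,\qquad\|\nabla v\|_2\le C\ep_1/t,\qquad|v|^p\le C\ep_1\lambda^{-1}(t/\lambda)^{1-p}G_t .
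\end{equation}
In this range $\|G_t\|_{1,\mu}\le C\log\lambda$. So for $1\le t\le s_0\lambda$,
\begin{equation}\label{v2}
\|\chi v\|_{1,\mu}\le C\ep,\qquad\|\chi v\|_\infty+\|\nabla(\chi v)\|_2\le C\ep h .
\end{equation}

\begin{lemma}\label{conv}
Fix $A\ge1$. Suppose that $t_\ep\le s_0\lambda$, $t_\ep<T_\ep$ and $X(t_\ep)\le A\ep$. Then for every $\delta>0$ we have $\|u(t)-\chi v(t)\|_{1,\mu}=o(\ep)$, uniformly for $\delta\lambda\le t\le t_\ep$.
\end{lemma}
\begin{proof}
Put $z=u-\chi v$, and let $\delta\lambda\le t\le t_\ep$. In this proof $C$ may depend on $A$ but not on $\delta$, while the $o$-terms may depend on both. We subtract \eqref{veq} from \eqref{duhamel} and estimate in $L^1_{d\mu}$.

First, $(1-\chi)v=o(\ep)$ by \eqref{v1}. By \eqref{pr2} and $\ell(t)/\log\lambda\to1$, also $\ep u_L(t)-2M\ep_1G_t=o(\ep)$. Next, the two Duhamel integrals over $[0,\delta\lambda]$ are each at most $(C\delta^{2-p}+o(1))\ep$. For $u$ this follows from Proposition \ref{L1}, \eqref{F} and \eqref{Hp}. For $v$ it follows from \eqref{v1}.

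On $[\delta\lambda,t]$ put $f=|\chi v(s)|^p$, and write the difference of the integrands as
\[
S(t-s)(F-f)+(S-P)(t-s)f+\big(P(t-s)f-G_{t-s}*f\big)-G_{t-s}*(|v|^p-f).
\]
By \eqref{lip}, \eqref{F} and \eqref{v2}, the first term is bounded by
\[
C\tn{F-f}\le C(\ep h(s))^{p-1}\|z(s)\|_{1,\mu}+C\ep^ph(s)^{p-1/2},
\]
and the last summand has integral $o(\ep)$ by \eqref{Hp}.

For the other three terms, note that $f\le|v|^p\le C_\delta\ep_1\lambda^{-1}G_s$ and $\tn f\le C_\delta\ep/\lambda$. By \eqref{l1}, the second term is $O(\ep/\lambda)$, and it is $o(\ep/\lambda)$ when $t-s\ge\lambda^{3/4}$. By Lemma \ref{heat}(ii), the third is at most $C_\delta\ep_1/\lambda=o(\ep/\lambda)$. The fourth is at most $C_\delta\ep\lambda^{-2}$, because $|v|^p-f$ is supported in $\{|x|\le2R_0\}$. So the integrals of these three terms are $o(\ep)$.

We have shown that
\[
\|z(t)\|_{1,\mu}\le\big(C\delta^{2-p}+o(1)\big)\ep+C\int_{\delta\lambda}^t(\ep h(s))^{p-1}\|z(s)\|_{1,\mu}\,ds .
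\]
Gronwall's inequality and \eqref{Hp} give $\|z\|_{1,\mu}\le(C\delta^{2-p}+o(1))\ep$ on $[\delta\lambda,t_\ep]$. Since $\delta$ may be replaced by any smaller number, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for $1<p<2$]
\emph{Lower bound.}
By Theorem \ref{thm1} and \eqref{Hp}, there is $\delta_0\in(0,s_0)$ such that $T_\ep>\delta_0\lambda$ and $X(\delta_0\lambda)\le C\ep$ for small $\ep$. For large $A$, let $t_\ep$ be the supremum of those $t<\min\{T_\ep,s_0\lambda\}$ with $X(t)\le A\ep$. Then $t_\ep<T_\ep$ by Lemma \ref{alt}.

On $[\delta_0\lambda,t_\ep]$, Lemma \ref{conv} and \eqref{gn} give $\|u-\chi v\|_{q,\mu}^q=o(\ep^qh^{q-1})$ for $q=p$ and $q=2p$. Combining this with \eqref{v2}, we get for small $\ep$
\[
\tn F\le C\ep^ph^{p-1},\qquad\|F\|_{2,\mu}\le C\ep^ph^{p-1/2}\qquad\text{on }[0,t_\ep],
\]
with $C$ \emph{independent of $A$}. Lemma \ref{apriori} and \eqref{Hp} then yield $X(t_\ep)\le C_4\ep$, with $C_4$ independent of $A$. Choosing $A>C_4$ forces $t_\ep=s_0\lambda$. As $s_0<T_V$ was arbitrary, $\liminf T_\ep/\lambda\ge T_V$. This settles the case $M\le0$.

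\emph{Upper bound.}
Let $M>0$, and suppose that $T_\ep>\theta T_V\lambda$ for some $\theta\in(1,2]$ along a sequence $\ep\to0$. Since $2-p'=-\beta$, Lemma \ref{test}(i) gives $Y(T_V\lambda)\le C'\ep$, where $C'$ does not depend on $s_0$.

Let $0<\delta<s_0<T_V$. By the first part of the proof, Lemma \ref{conv} applies with $t_\ep=s_0\lambda$. So \eqref{lip} and \eqref{Hp} give
\[
\int_{\delta\lambda}^{s_0\lambda}\big\|F-|\chi v|^p\big\|_{1,\mu}\,dt=o(\ep).
\]
A change of variables now gives
\[
C'\ge\frac{Y(T_V\lambda)}\ep\ge\int_\delta^{s_0}\!\!\int_{|y|^2<T_V}V(y,s)^p\,\chi(\sqrt\lambda y)^p\,\frac{2\phi(\sqrt\lambda y)}{\log\lambda}\,dy\,ds-o(1).
\]
By \eqref{phi}, the factor multiplying $V^p$ tends to $1$ for $y\ne0$. Fatou's lemma gives $\int_\delta^{s_0}\int_{|y|^2<T_V}V^p\le C'$. Letting $\delta\to0$ and $s_0\to T_V$ contradicts \eqref{complete} below. Hence $\limsup T_\ep/\lambda\le T_V$.
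\end{proof}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

The following facts about the limit problem are essentially classical. We include a proof for completeness.

\begin{lemma}\label{limit}
Let $1<p<2$ and $M\in\R$. The equation
\[
V(s)=MG_s+\int_0^sG_{s-r}*|V(r)|^p\,dr
\]
has a unique maximal solution on an interval $(0,T_V)$ such that $|V(s)|/G_s$ is bounded on $\R^2\times(0,s_0]$ for every $s_0<T_V$. On each $(0,s_0]$ it satisfies $\|\nabla V(s)\|_2\le C/s$. If $M\le0$, then $T_V=\infty$. If $M>0$, then $V>0$ and $T_V=T_*M^{-(p-1)/(2-p)}<\infty$, where $T_*$ is the value for $M=1$. In that case
\begin{equation}\label{complete}
\int_0^{T_V}\!\!\int_{|y|^2<T_V}V^p\,dy\,ds=\infty .
\end{equation}
\end{lemma}
\begin{proof}
We have $G_{s-r}*G_r^p\le(4\pi r)^{1-p}G_s$, and $r^{1-p}$ is integrable near $0$. So the contraction principle in the norm $\sup|V|/G_s$ gives local existence and uniqueness. The solution continues as a classical solution as long as $\|V(s)\|_\infty$ stays bounded, and the Gaussian bound persists by comparison. Duhamel's formula on $[s/2,s]$ gives $\|\nabla V(s)\|_2\le C(s^{-1}+s^{1-p})$, which implies the gradient bound.

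If $M=0$, then $V=0$. If $M<0$, then $MG_s\le V\le(M+Cs^{2-p})G_s\le0$ for small $s$. By comparison, $MG_s\le V\le0$ persists, so $T_V=\infty$.

Let $M>0$. Then $V>0$, and $T_V<\infty$ by Fujita's theorem \cite{Fu}. The formula for $T_V$ follows by scaling. Picard iteration shows that $V(s)$ is radial and nonincreasing in $|y|$.

Suppose that $k(s)=\int_{|y|^2<T_V}V^p\,dy$ is integrable on $(0,T_V)$. By monotonicity, $V^p\le k/(\pi T_V)$ for $|y|^2\ge T_V$. Hence
\[
\frac d{ds}\|V\|_1\le k+C(1+k)\|V\|_1,
\]
and $\|V\|_1$ is bounded on $(0,T_V)$. Let $Q=Q(s)=\sup_{T_V/2\le r\le s}\|V(r)\|_\infty$. Duhamel's formula gives
\[
Q\le C+C\int_0^{T_V}\min\{Q^p,Q^{p-1}/r\}\,dr\le C+CQ^{p-1}\log(e+Q).
\]
Since $p<2$, $Q$ stays bounded as $s\to T_V$. This contradicts the maximality of $T_V$ and proves \eqref{complete}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AH} D. R. Adams, L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
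\bibitem{CGQ} J. A. Ca\~nizo, A. G\'arriz, F. Quir\'os, Large-time estimates for the Dirichlet heat equation in exterior domains, arXiv:2503.01492.
\bibitem{Di} F. Dickstein, Blowup stability of solutions of the nonlinear heat equation with a large life span, J. Differential Equations 223 (2006), 303--328.
\bibitem{Fu} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109--124.
\bibitem{FG} K. Fujiwara, V. Georgiev, Lifespan estimates for 1d damped wave equation with zero moment initial data, arXiv:2308.11113.
\bibitem{GV} A. Gmira, L. V\'eron, Large time behaviour of the solutions of a semilinear parabolic equation in $\R^N$, J. Differential Equations 53 (1984), 258--276.
\bibitem{GS} A. Grigor'yan, L. Saloff-Coste, Dirichlet heat kernel in the exterior of a compact set, Comm. Pure Appl. Math. 55 (2002), 93--133.
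\bibitem{IS} M. Ikeda, M. Sobajima, Remark on upper bound for lifespan of solutions to semilinear evolution equations in a two-dimensional exterior domain, J. Math. Anal. Appl. 470 (2019), 318--326.
\bibitem{ISTW} M. Ikeda, M. Sobajima, K. Taniguchi, Y. Wakasugi, Lifespan estimates for semilinear damped wave equation in a two-dimensional exterior domain, arXiv:2305.05124.
\bibitem{ITW} M. Ikeda, K. Taniguchi, Y. Wakasugi, Global existence and asymptotic behavior for semilinear damped wave equations on measure spaces, arXiv:2106.10322.
\bibitem{Ik} R. Ikehata, Two dimensional exterior mixed problem for semilinear damped wave equations, J. Math. Anal. Appl. 301 (2005), 366--377.
\bibitem{LaZ} N.-A. Lai, Y. Zhou, The sharp lifespan estimate for semilinear damped wave equation with Fujita critical power in higher dimensions, J. Math. Pures Appl. 123 (2019), 229--243.
\bibitem{LiZ} T.-T. Li, Y. Zhou, Breakdown of solutions to $\Box u+u_t=|u|^{1+\alpha}$, Discrete Contin. Dynam. Systems 1 (1995), 503--520.
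\bibitem{Ma} A. Matsumura, On the asymptotic behavior of solutions of semi-linear wave equations, Publ. Res. Inst. Math. Sci. 12 (1976), 169--189.
\bibitem{OT} T. Ogawa, H. Takeda, Non-existence of weak solutions to nonlinear damped wave equations in exterior domains, Nonlinear Anal. 70 (2009), 3696--3701.
\bibitem{RTY} P. Radu, G. Todorova, B. Yordanov, Diffusion phenomenon in Hilbert spaces and applications, J. Differential Equations 250 (2011), 4200--4218.
\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{So} M. Sobajima, Global existence of solutions to semilinear damped wave equation with slowly decaying initial data in exterior domain, arXiv:1812.10664.
\bibitem{TY} G. Todorova, B. Yordanov, Critical exponent for a nonlinear wave equation with damping, J. Differential Equations 174 (2001), 464--489.
\bibitem{To} B. T. Torebek, New sharp lifespan estimates for a semilinear heat equation with zero-mass sign-changing initial data, arXiv:2609.17318.
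\bibitem{Zh} Q. S. Zhang, A blow-up result for a nonlinear wave equation with damping: the critical case, C. R. Acad. Sci. Paris S\'er. I Math. 333 (2001), 109--114.
\end{thebibliography}

\end{document}
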